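\documentclass[11pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\RedeclareSectionCommand[indent=0pt]{subparagraph}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ward}{\mathrm{Ward}}
\DeclareMathOperator{\opt}{opt}

\title{The Approximation Ratio of Ward's Method is $\exp(\Theta(\log^{3/2}k))$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

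\begin{document}
\maketitle

\begin{abstract}
\emph{Ward's method} is the standard greedy heuristic for hierarchical $k$-means clustering. It repeatedly merges the two clusters whose union adds least to the sum of squared errors. Gro{\ss}wendt, R\"oglin, and Schmidt~\cite{GRS19} proved that the resulting $k$-clustering can be more expensive than the optimum by a factor of $\Omega(k^{0.58})$, and they gave upper bounds for well-separated and for one-dimensional inputs.

We determine the worst-case approximation ratio as a function of $k$, up to a constant factor in the exponent: it is $\exp(\Theta(\log^{3/2}k))$. The upper bound holds for any number of points in any dimension and needs no separation. The lower bound shows that, in contrast to single and complete linkage, Ward's method has no guarantee that is polynomial in $k$. It holds for unweighted points in dimension $k^{o(1)}$ and for every way of breaking ties. We also show that additional clusters remove the factor $\exp(\Theta(\log^{3/2}k))$ only when their number reaches $\exp(\exp(\Theta(\sqrt{\log k})))$.
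\end{abstract}

\section{Introduction}

The $k$-means problem asks for a partition of a point set $P\subset\RR^d$ into $k$ clusters that minimizes the total squared distance of the points to their cluster centroids. A suitable value of $k$ is often not known in advance. One then computes a hierarchical clustering, which offers a partition for each value of $k$ and in which the partitions are nested. The classical algorithm for this task is due to Ward~\cite{W63}. It begins with one cluster per point and always performs a cheapest merge.

How much can these greedy decisions cost? Nestedness alone costs only a constant factor, since there are hierarchies that are $O(1)$-approximate on all levels at once~\cite{P06,LNRW10}. Gro{\ss}wendt, R\"oglin, and Schmidt~\cite{GRS19} showed that Ward's method loses more. On their instances, which have $k=2^d$, the ratio is $\Omega((3/2)^d)=\Omega(k^{\log_2(3/2)})$. They singled out the worst-case behavior of the method as a main question for further research.

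For other linkage methods, the analogous question has polynomial answers. It would be natural to expect the same here, with only the exponent left to determine. We show that this is false. The ratio of Ward's method is bounded by a function of $k$ alone, but this function grows faster than every polynomial, and we find its logarithm up to a constant factor.

\paragraph*{Related work.}
The closest earlier work is~\cite{GRS19}. Besides the lower bound above, it proves that Ward's method is a $2$-approximation if the optimal clusters are sufficiently separated, and an $O(1)$-approximation on the line. We know of no published upper bound in terms of $k$ for general inputs, and of no stronger published lower bound. Balcan, Liang, and Gupta~\cite{BLG14} give an example on which the method misses a target clustering. Fast approximate implementations are studied in~\cite{ACH19,BDF25}.

Dasgupta and Long~\cite{DL05} compared hierarchies level by level with optimal clusterings for the radius and diameter objectives. The best factors that hierarchies can achieve for these objectives were found by Arutyunova and R\"oglin~\cite{AR25}. Complete linkage is an $O(1)$-approximation for the diameter in every fixed dimension~\cite{ABKS14,GR17}. In general metric spaces its ratio is $\Omega(k)$~\cite{AGRSW21} and $O(k^{1.30})$~\cite{DL24}, and the ratio of single linkage is $\Theta(k)$~\cite{DL05,AGRSW21}. Dasgupta and Laber~\cite{DL24} also prove a polynomial bound on the cohesion of average linkage.

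Our proofs use several known ideas. Merging reciprocal nearest neighbors out of order goes back to Bruynooghe~\cite{B78}; see also~\cite{M11}. Approximating a mean by an average of few samples is Maurey's method~\cite{P81}. Lemma~\ref{lem:info} is a weighted form of the martingale inequalities that come from the uniform convexity of $\ell_p$~\cite{P75,BCL94}, and the splitting in Lemma~\ref{lem:split} is in the spirit of Gundy's decomposition~\cite{G68}. The trees in our lower bound are Euclidean relatives of Schulman's tree codes~\cite{S96}. Using one block code for each power of two follows the construction of Evans, Klugerman, and Schulman (see~\cite{CHS18}).

\paragraph*{Our results.}
We write $\Ward_N(P)$ for the cost of the $N$-clustering computed by Ward's method and $\opt_k(P)$ for the optimal $k$-means cost. In \S\ref{sec:upper} we prove the following upper bound.

\begin{theorem}\label{thm:upper}
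There is a constant $C$ such that the following holds for every $k\ge2$, every finite weighted set $P$ in a Euclidean space of any dimension, and every way of breaking ties.
\begin{enumerate}
\item $\Ward_k(P)\le \exp(C\ln^{3/2}k)\cdot\opt_k(P)$.
\item $\Ward_N(P)\le \exp(C\sqrt{\ln k})\cdot\opt_k(P)$ for all $N\ge\exp(\exp(C\sqrt{\ln k}))$.
\end{enumerate}
\end{theorem}

In \S\ref{sec:lower} we show that the factor in the first part and the number of clusters in the second part are optimal up to the value of $C$.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that for every sufficiently large $k$ there is an unweighted set $P$ of more than $k$ points in dimension $\exp(O(\sqrt{\ln k}))$ with
\[
\Ward_N(P)\ge\exp(c\ln^{3/2}k)\cdot\opt_k(P)
\]
for all $N\le\exp(\exp(c\sqrt{\ln k}))$, in particular for $N=k$, and for every way of breaking ties.
\end{theorem}

Hence the worst-case approximation ratio of Ward's method is $\exp(\Theta(\log^{3/2}k))=k^{\Theta(\sqrt{\log k})}$.

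\paragraph*{Preliminaries.}
Let $P\subset\RR^d$ be finite, with positive weights. For $A\subseteq P$, let $w(A)$ be its weight, $\mu(A)$ its centroid, and $\Delta(A)=\sum_{x\in A}w(x)\|x-\mu(A)\|^2$ its cost. The cost of a clustering is the sum of the costs of its clusters. We set $\Ward_N(P)=0$ for $N\ge|P|$.

\subparagraph*{Ward's method.}
Merging two clusters $A$ and $B$ increases the cost by
\begin{equation}\label{eq:D}
D(A,B)=\frac{w(A)w(B)}{w(A)+w(B)}\,\|\mu(A)-\mu(B)\|^2,
\end{equation}
see~\cite{GRS19}. A merge is \emph{greedy} if it minimizes $D$ in the current clustering, and Ward's method performs greedy merges only. The Lance--Williams formula~\cite{LW67} states that
\[
D(A\cup B,C)=\frac{w(A\cup C)D(A,C)+w(B\cup C)D(B,C)-w(C)D(A,B)}{w(A\cup B\cup C)}.
\]
It implies \emph{reducibility}:
\begin{equation}\label{eq:red}
D(A,B)\le\min\{D(A,C),D(B,C)\}\ \Longrightarrow\ D(A\cup B,C)\ge\min\{D(A,C),D(B,C)\}.
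\end{equation}
In particular, the costs of Ward's merges are non-decreasing.

\section{Techniques and Observations}

\subsection{Proof Technique in a Nutshell}

This subsection is informal, and the proofs do not depend on it. Run Ward's method backwards and follow a random input point. The centroid of its cluster performs a martingale. The cost of Ward is the total squared length of its steps, and $\opt_k$ is its final squared distance from the optimal centers. The greedy rule says that different clusters stay at least about one step length apart. Call a period in which the remaining cost drops by a constant factor an \emph{epoch}. The logarithm of the approximation ratio is the number of epochs, and this number is limited by two effects.

First, $N$ separated centroids must fit into the convex hull of $k$ centers. This forces the steps to be short, so that an epoch takes at least $T\approx\log N/\log k$ doublings of $N$. Squaring $N$ therefore yields only $O(\log k)$ epochs.

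Second, clusters that split $t$ doublings ago have about $2^t$ relatives, and keeping these apart requires motion in about $t$ dimensions. Within an epoch there is one such requirement for each power of two $t\le T$. It turns out that $k$ centers can accommodate only $O(\sqrt{\log k})$ of these requirements at the same time. Hence $\log T=O(\sqrt{\log k})$, and $N$ can be squared only $O(\sqrt{\log k})$ times. Together this gives $O(\log^{3/2}k)$ epochs.

To reach this bound, we must bring almost all points to within distance $k^{-\omega(1)}$ of only $k$ centers. Covering the points by a fine net would use too many centers, so the martingale has to \emph{converge} to a center. A random walk can converge to a point if more than half of its variance is in the radial direction, as for a Bessel process of dimension less than two. Separation pushes the other way: in a regular simplex, the edges at a vertex have only half of their squared length in a common direction. We construct a gadget that achieves the fraction $0.51$. The rest of the construction combines copies of this gadget while spending as little motion as possible on separation.

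\subsection{Useful Statements}

\begin{lemma}[Disjoint balls]\label{lem:balls}
Suppose that $D(A,B)\ge\lambda$ for all distinct clusters $A,B$ of a clustering, and let $0<r_A\le\sqrt{\lambda/w(A)}$. Then the open balls of radius $r_A/2$ around the centroids $\mu(A)$ are pairwise disjoint.
\end{lemma}
\begin{proof}
By~\eqref{eq:D}, $\|\mu(A)-\mu(B)\|^2\ge\lambda/w(A)+\lambda/w(B)\ge\max\{r_A,r_B\}^2$.
\end{proof}

For a set $\cC$ of at most $k$ points, let $\cC_s$ be the set of averages of $s$ elements of $\cC$, with repetitions allowed. Then $|\cC_s|\le k^s$.

\begin{lemma}[Maurey]\label{lem:maurey}
For every random element $Z$ of $\cC$ and every point $\mu$ there is $z\in\cC_s$ with $\|z-\mu\|^2\le\|\EE Z-\mu\|^2+\EE\|Z-\EE Z\|^2/s$.
\end{lemma}
\begin{proof}
The average of $s$ independent copies of $Z$ satisfies this with equality in expectation.
\end{proof}

\paragraph*{Nets and codes.}
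Every subset of a ball of radius $R$ in $\RR^m$ has a $\delta$-net of size at most $(1+2R/\delta)^m$. There is an integer $C_0$ such that, for all $n\ge1$, the space $\RR^{C_0n}$ contains $2^n$ unit vectors whose pairwise inner products are at most $1/2$ in absolute value. (Take normalized random sign vectors.)

\paragraph*{Martingales.}
We use Doob's inequalities. A Euclidean martingale satisfies $\EE\sup_i\|Z_i\|^2\le4\sup_i\EE\|Z_i\|^2$, and a non-negative martingale satisfies $\Pr[\sup_iZ_i\ge\theta]\le\EE Z_0/\theta$. Since martingale increments are orthogonal, we also have
\begin{equation}\label{eq:window}
\sum_{i\ge t}\EE\|Z_i-Z_{i-t}\|^2\le t\cdot\sup_i\EE\|Z_i-Z_0\|^2 .
\end{equation}

\section{Upper Bound in Arbitrary Dimension}\label{sec:upper}

In this section, $P$ has total weight $1$ and $\cC$ is an optimal set of at most $k$ centers. Let $x\in P$ be drawn according to the weights, let $Y\in\cC$ be a closest center to $x$, and let $\eps=x-Y$. We abbreviate $\opt=\opt_k(P)=\EE\|\eps\|^2$, $W_N=\Ward_N(P)$, and $L=\ln k$.

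\subsection{How Cost Accumulates}

\begin{lemma}\label{lem:growth}
For $k<N\le|P|$ and every integer $s\ge1$,
\[
(N-k^s)(W_{N-1}-W_N)\le 8W_N/s+12\opt.
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:balls} to Ward's $N$-clustering with $\lambda=W_{N-1}-W_N$. For all but at most $k^s$ clusters $A$, every point of $\cC_s$ has squared distance at least $\lambda/(4w(A))$ from $\mu(A)$. For such a cluster, apply Lemma~\ref{lem:maurey} to $Y$ conditioned on $x\in A$. This gives
\[
\frac{\lambda}{4w(A)}\le\EE[\|\eps\|^2\mid A]+\frac1s\,\EE[\|Y-\mu(A)\|^2\mid A]\le3\,\EE[\|\eps\|^2\mid A]+\frac{2\Delta(A)}{s\,w(A)}.
\]
Multiply by $4w(A)$ and sum over these clusters.
\end{proof}

The main work lies in the following statement.

\begin{proposition}\label{prop:many}
For all sufficiently large $k$ there is a number $N^*=\exp(\exp(O(\sqrt L)))$, depending only on $k$, such that $W_{N^*}\le\exp(O(\sqrt L))\cdot\opt$.
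\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The proposition extends to all $k\ge2$ by enlarging the constants, because $\opt_k$ is non-increasing in $k$. Part~2 follows since $W_N$ is non-increasing in $N$.

For part~1, Lemma~\ref{lem:growth} gives $W_{N-1}\le(1+a_N)W_N+b_N\opt$ with the following coefficients. For $k<N<2k$ we take $a_N=8/(N-k)$ and $b_N=12/(N-k)$. For $2k^s\le N<2k^{s+1}$ with $s\ge1$ we take $a_N=16/(sN)$ and $b_N=24/N$. The sum of $1/N$ over each of the latter ranges is $O(L)$. Summing over $k<N\le N^*$, we obtain
\[
\sum a_N=O(L\ln\ln N^*)=O(L^{3/2}),\qquad \sum b_N=O(\ln N^*)=\exp(O(\sqrt L)).
\]
The claim follows from $W_k\le\exp(\sum a_N)\,(W_{N^*}+\opt\cdot\sum b_N)$.
\end{proof}

\subsection{Prelude: Radii}

We now turn to Proposition~\ref{prop:many}. Let $\kappa=\lceil C_*\sqrt L\rceil$, where the constant $C_*$ is fixed at the very end. Let $m_0$ be the least power of two with $m_0\ge\log_2k$, and set
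\[
T=2^{\kappa+1}m_0,\qquad\Gamma=T^2,\qquad s=16\Gamma^4,\qquad N^*=11k^s.
\]
Then $T=\exp(O(\sqrt L))$. We take $k$ so large that $L\ge1$, $2T\le k^2$, and $(17\Gamma)^k\le2^{k^2/2}$. From here on, constants hidden in the $O$-notation do not depend on $C_*$. We may assume $|P|>N^*$.

Let $\cW_0$ be Ward's $N^*$-clustering and let $\lambda_0>0$ be the cost of the next merge. For $i\ge1$, let $\lambda_i=4^{-i}\lambda_0$ and let $\cW_i$ be the clustering just before the first merge of cost at least $\lambda_i$. Thus $\cW_i$ refines $\cW_{i-1}$, and it consists of singletons for large $i$. All merges leading to $\cW_i$ cost at most $\lambda_i$, and all merges available in $\cW_i$ cost at least $\lambda_i$.

Let $A_i\in\cW_i$ be the cluster that contains $x$. These clusters generate a filtration $\cF_i$, and we write $\EE_i=\EE[\,\cdot\mid\cF_i]$. Put $Y_i=\EE_iY$, $\eps_i=\EE_i\eps$, and $\mu_i=\mu(A_i)=Y_i+\eps_i$. The \emph{radius} $r_i$ is the largest number in $2^{\mathbb Z}$ that is at most $\sqrt{\lambda_i/w(A_i)}$. Hence
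\[
\lambda_i/4<w(A_i)r_i^2\le\lambda_i\qquad\text{and}\qquad r_i\ge r_{i-1}/2,
\]
and Lemma~\ref{lem:balls} applies to these radii. We will bound the finite \emph{energy} $\cE=\sum_{i\ge0}\EE r_i^2$. This suffices because
\begin{equation}\label{eq:WE}
W_{N^*}\le\sum_{i\ge1}\lambda_{i-1}|\cW_i|\le16\,\cE.
\end{equation}
Let $c_0\in\cC$ be a closest center to $\mu_0$. Then $\|Y-c_0\|\le2\|Y-\mu_0\|$, so
\[
V:=\EE\|Y-c_0\|^2\le8(W_{N^*}+\opt)=O(\cE+\opt).
\]
Also $\sup_i\EE\|Y_i-Y_0\|^2\le V$ and $\sup_i\EE\|\eps_i-\eps_0\|^2\le\opt$.

The first lemma says that no single level carries much energy, even if the level may depend on $x$.

\begin{lemma}\label{lem:max}
Let $r^*=\max_ir_i$. Then $\EE (r^*)^2=O(V/\Gamma^2+\opt)$.
\end{lemma}
\begin{proof}
For $\rho\in2^{\mathbb Z}$, let $Y^\rho=Y$ if $\|Y-c_0\|\le\Gamma^2\rho$, and $Y^\rho=c_0$ otherwise. Call a cluster of $\cW_i$ with radius $\rho$ \emph{exceptional} if $\|\eps_i\|<\rho/8$ and $\EE_i\|Y-Y^\rho\|<\rho/8$ hold on it. By Lemma~\ref{lem:maurey} and the choice of $s$, some point of $\cC_s$ is within $\rho/4$ of $\EE_iY^\rho$. For an exceptional cluster, this point is at distance less than $\rho/2$ from $\mu_i$. By Lemma~\ref{lem:balls}, each $\cW_i$ therefore has at most $k^s$ exceptional clusters. Their total contribution to $\cE$ is at most $\frac43\lambda_0k^s\le\frac12\EE r_0^2$, since $\EE r_0^2\ge\lambda_0N^*/4$.

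If $r^*$ is not attained by an exceptional cluster, then one of the two defining inequalities fails for $\rho=r^*$. Doob's inequalities give
\begin{align*}
\EE(r^*)^2&\le\tfrac12\EE r_0^2+64\,\EE\max_i\|\eps_i\|^2+\sum_\rho\rho^2\Pr\big[\max_i\EE_i\|Y-Y^\rho\|\ge\rho/8\big]\\
&\le\tfrac12\EE(r^*)^2+256\opt+8\,\EE\sum_{\rho<\|Y-c_0\|/\Gamma^2}\rho\,\|Y-c_0\|.
\end{align*}
The last term is at most $16V/\Gamma^2$.
\end{proof}

The second lemma says that little energy is carried by clusters whose position can be predicted from an ancestor.

\begin{lemma}\label{lem:count}
Let $1\le t\le i$ and $u\ge0$. Let $H>0$ be a number and $Z$ a set of at most $q$ vectors, both $\cF_{i-t}$-measurable. Consider the event that $r_i\le2^uH$ and $\|\mu_i-\mu_{i-t}-r_iz\|<r_i/2$ for some $z\in Z$. Its contribution to $\EE r_i^2$ is at most
\[
4^{1-t}q\;\EE\big[(t+u+1)r_{i-t}^2+H^2\big].
\]
\end{lemma}
\begin{proof}
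Fix $A\in\cW_{i-t}$ and let $r$ be its radius. On the event, $r_i$ is a power of two in $[2^{-t}r,2^uH]$. There are at most $t+u+1+H^2/r^2$ such values. By Lemma~\ref{lem:balls}, each value and each $z\in Z$ account for at most one cluster of $\cW_i$ inside $A$. Each of these clusters contributes at most $\lambda_i\le4^{1-t}w(A)r^2$. Sum over $A$.
\end{proof}

\subsection{Prelude: Information about the Center}

For $c\in\cC$ consider the non-negative martingale $M_i(c)=\|c-c_0\|\cdot\Pr[Y=c\mid\cF_i]$. Let $u_c$ be the unit vector in direction $c-c_0$, with $u_{c_0}=0$. Then $Y_i=c_0+\sum_cM_i(c)u_c$. Define
\[
X_i=\sum_cM_i(c)=\EE_i\|Y-c_0\|,\qquad\Omega_i=\max_{j\le i}\max\{X_j,\Gamma r_j\},\qquad\Omega_\infty=\max_i\Omega_i.
\]
Doob's inequality and Lemma~\ref{lem:max} give $\EE\Omega_\infty^2=O(\cE+\Gamma^2\opt)$.

For a multiple $a\ge0$ of $T$, we measure what is learned about $Y$ between the times $a$ and $a+2T$ by
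\[
J_a=\Omega_a\sum_c\frac{y_c^2}{\nu_c+|y_c|},\qquad\text{where}\quad y_c=M_{a+2T}(c)-M_a(c),\quad\nu_c=M_a(c)+\frac{\Omega_a}k.
\]

\begin{lemma}\label{lem:info}
$\sum_a\EE J_a=O(L)\cdot(\cE+\Gamma^2\opt)$, where $a$ ranges over the multiples of $T$.
\end{lemma}
\begin{proof}
Let $p=1+1/L$ and $\Phi_i=\sum_cM_i(c)^p$, so that $0\le\Phi_i\le\Omega_i^p$. The second derivative of $z^p$ is non-increasing, and $\nu_c^{p-1}\ge\Omega_a^{p-1}/e$. By Taylor's theorem,
\[
M_{a+2T}(c)^p-M_a(c)^p-pM_a(c)^{p-1}y_c\ge\frac{y_c^2}{2L}(\nu_c+|y_c|)^{p-2}\ge\frac{\Omega_a^{p-1}}{2eL}\cdot\frac{y_c^2}{\nu_c+|y_c|}.
\]
As $\EE_ay_c=0$, we obtain $\EE J_a\le2eL\cdot\EE[\Omega_a^{2-p}(\Phi_{a+2T}-\Phi_a)]$. Sum this over the even and over the odd multiples of $T$ separately. Since $\Omega_a$ is non-decreasing and $\Phi\ge0$, summation by parts bounds each of the two sums inside the expectation by $\Omega_\infty^{2-p}\max_i\Phi_i\le\Omega_\infty^2$.
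\end{proof}

The factor $L$ in Lemma~\ref{lem:info} will be compensated by the factor $1/\kappa^2$ in the next lemma. This is the origin of the square root in Proposition~\ref{prop:many}.

\begin{lemma}\label{lem:split}
Let $a$ be a multiple of $T$ and condition on $\cF_a$. There are a number $m\in\{m_0,2m_0,\dots,2^{\kappa-1}m_0\}$, an inner-product norm $\|\cdot\|_\circ$ on $\RR^d$, and martingales $g_i,b_i$ with $Y_i=Y_a+g_i+b_i$ for $a\le i\le a+2T$, such that
\begin{enumerate}
\item the unit ball of $\|\cdot\|_\circ$ is covered by $9^m$ Euclidean balls of radius $\sqrt2$,
\item $\EE_a\|b_i\|\le2\,\EE_aJ_a/\Omega_a$ for all $i$, and
\item $m\cdot\EE_a\|g_{a+2T}\|_\circ^2=O(\EE_aJ_a/\kappa^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $y_c=y_c'+y_c''$, where $y_c'=y_c$ if $|y_c|\le\nu_c$ and $y'_c=0$ otherwise. Let $g=\sum_cy_c'u_c$ and $b=\sum_cy_c''u_c$, and put $g_i=\EE_ig$ and $b_i=\EE_ib$. The definition of $J_a$ gives
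\[
\sum_c|y_c''|\le2J_a/\Omega_a\qquad\text{and}\qquad\sum_c(y_c')^2/\nu_c\le2J_a/\Omega_a.
\]
The first inequality proves part~2.

Let $e_1,\dots,e_d$ be an orthonormal eigenbasis of $\EE_a[gg^\top]$, with eigenvalues $\sigma_1^2\ge\sigma_2^2\ge\cdots$. Put $\sigma_j=0$ for $j>d$ and $S=\sum_j\sigma_j$. The random variables $\varphi_j=\langle g,e_j\rangle/\sigma_j$ with $\sigma_j>0$ are orthonormal. By the inequalities of Cauchy--Schwarz and Bessel,
\[
S=\sum_c\sum_j\EE_a[\varphi_jy_c']\,\langle u_c,e_j\rangle\le\sum_c\sqrt{\EE_a(y_c')^2}\le\Big(\sum_c\nu_c\cdot\sum_c\frac{\EE_a(y'_c)^2}{\nu_c}\Big)^{1/2}\le2\sqrt{\EE_aJ_a}.
\]
The last step uses $\sum_c\nu_c\le2\Omega_a$.

Define $f(m)=\sum_j\sigma_j^2\min\{m,j^2/m\}$ and $s_l=2^l\sigma_{2^l}$ for $l\ge0$. Then $\sum_ls_l\le2S$. The indices $2^l\le j<2^{l+1}$ contribute at most $4s_l^22^{-|l-u|}$ to $f(2^u)$. Therefore
\[
\sum_{u\ge0}\sqrt{f(2^u)}\le2\sum_ls_l\sum_{u\ge0}2^{-|l-u|/2}\le24S.
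\]
So one of the $\kappa$ permitted values of $m$ has $f(m)\le(24S/\kappa)^2$. For this $m$, let
\[
\|v\|_\circ^2=\sum_j\min\{1,j/m\}^2\langle v,e_j\rangle^2.
\]
Then $m\,\EE_a\|g\|_\circ^2=f(m)$, which proves part~3.

For part~1, take a vector with $\|v\|_\circ\le1$. Its coordinates $j>m$ have Euclidean norm at most $1$. Its coordinates $j\le m$ lie in the ellipsoid with semi-axes $m/j$. This ellipsoid contains the unit ball, and its volume is larger by a factor of at most $m^m/m!\le e^m$. By the usual volume argument it has a $1$-net of size at most $(3e)^m\le9^m$.
\end{proof}

\subsection{The Analysis}

For each $x$, we divide the indices $i$ into three types. The energy of a type is $\EE\sum r_i^2$, where the sum is over the indices of that type.

An index $i$ is a \emph{record} if $r_i>r_j$ for all $0\le j\le i-2T$. This includes all $i<2T$. Put $h_0=r_0$ and $h_j=r_j+\|\mu_j-\mu_{j-1}\|$ for $j\ge1$. Since $\sum_j\EE\|\mu_j-\mu_{j-1}\|^2=W_{N^*}$, inequality~\eqref{eq:WE} gives $\sum_j\EE h_j^2=O(\cE)$. If $i$ is not a record, there is a smallest $\ell\in[2T,i]$ with $r_i\le2^\ell h_{i-\ell}$. We call $i$ a \emph{jump} if $\ell>k^2$, and \emph{regular} otherwise.

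\begin{lemma}\label{lem:records}
The records have energy $O(\cE/T+T\opt)$.
\end{lemma}
\begin{proof}
The records with a given radius lie among $2T$ consecutive indices. Radii are powers of two, so their squares sum to at most $2T\cdot\frac43(r^*)^2$ over all records. Apply Lemma~\ref{lem:max}.
\end{proof}

\begin{lemma}\label{lem:jumps}
The jumps have energy $O(\cE/T+\cE/k+T\opt)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:window}, the indices with $\|Y_i-Y_{i-2T}\|>\Gamma r_i$ have energy at most $2TV/\Gamma^2$. Likewise, those with $\|\eps_i-\eps_{i-2T}\|>r_i/8$ have energy at most $128T\opt$.

Consider any other jump $i$. The minimality of $\ell$ gives
\[
\|\mu_{i-2T}-\mu_{i-\ell}\|\le\sum_{l=2T}^{\ell-1}h_{i-l}\le\sum_{l\ge2T}2^{-l}r_i\le r_i/8.
\]
Let $Z$ be a $\frac18$-net of the ball of radius $\Gamma$ in the linear span of $\cC$, with $|Z|\le(17\Gamma)^k\le2^{k^2/2}$. Then $\mu_i-\mu_{i-\ell}$ is within $3r_i/8$ of $r_iZ$. For each $i$ and $\ell$, apply Lemma~\ref{lem:count} with $t=u=\ell$ and $H=h_{i-\ell}$. The energy of these jumps is at most
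\[
\sum_{\ell>k^2}4^{1-\ell}\,2^{k^2/2}(2\ell+2)\sum_j\EE h_j^2=O(\cE/k).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:regular}
The regular indices have energy
\[
O\big(T\opt+\cE/k\big)+O\big(1/T+1/\kappa^2\big)\cdot\sum_a\EE J_a.
\]
\end{lemma}
\begin{proof}
For a regular index $i$, let $a$ be the multiple of $T$ with $a+T<i\le a+2T$. Since $i$ is not a record, $r_i\le\Omega_a/\Gamma$. Take the objects of Lemma~\ref{lem:split} for $a$ and put $t=4m\le T$. Then
\[
\mu_i-\mu_{i-t}=(\eps_i-\eps_{i-t})+(b_i-b_{i-t})+(g_i-g_{i-t}).
\]
We distinguish four cases.

\emph{Case 1: $\|\eps_i-\eps_{i-t}\|\ge r_i/20$.} As $t$ is $\cF_a$-measurable and $t\le T$, we have $\EE\|\eps_i-\eps_{i-t}\|^2\le\EE\|\eps_i-\eps_{i-T}\|^2$. By~\eqref{eq:window}, this case has energy at most $400T\opt$.

\emph{Case 2: $\|b_i-b_{i-t}\|\ge r_i/20$.} Here $r_i^2\le20(\Omega_a/\Gamma)\|b_i-b_{i-t}\|$. By part~2 of Lemma~\ref{lem:split}, the $T$ indices that belong to $a$ contribute at most $80(T/\Gamma)\EE J_a=80\,\EE J_a/T$.

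\emph{Case 3: $\|g_i-g_{i-t}\|_\circ\ge r_i/20$.} Apply~\eqref{eq:window} conditionally on $\cF_a$ in the norm $\|\cdot\|_\circ$. The indices that belong to $a$ contribute at most $400\,\EE[t\,\|g_{a+2T}\|_\circ^2]$, which is $O(\EE J_a/\kappa^2)$ by part~3 of Lemma~\ref{lem:split}.

\emph{Case 4: none of the above.} By part~1 of Lemma~\ref{lem:split}, there is an $\cF_a$-measurable set $Z$ of at most $9^m$ vectors such that $\mu_i-\mu_{i-t}$ is within $(2+\sqrt2)r_i/20<r_i/2$ of $r_iZ$. Since $i$ is regular, $r_i\le2^{k^2}H_i$, where
\[
H_i=\max\{h_{i-\ell}:2T\le\ell\le\min\{i,k^2\}\}.
\]
This number is $\cF_{i-t}$-measurable, and $\sum_i\EE H_i^2=O(k^2\cE)$. Apply Lemma~\ref{lem:count} separately for each possible value of $m$, taking $Z=\emptyset$ where another value is chosen. The energy of this case is at most
\[
\sum_{m\ge\log_2k}4^{1-4m}\,9^m\cdot O(m+k^2)\,\cE=O(\cE/k).\qedhere
\]
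\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:many}]
Add the bounds of Lemmas~\ref{lem:records}, \ref{lem:jumps}, and~\ref{lem:regular}, and insert Lemma~\ref{lem:info}. This yields
\[
\cE\le O\Big(\frac L{\kappa^2}+\frac LT+\frac1k\Big)\cdot\cE+O(LT^4)\cdot\opt.
\]
We have $L/\kappa^2\le1/C_*^2$ and $L/T\le2^{-\kappa}$. If $C_*$ and then $k$ are large enough, the coefficient of $\cE$ on the right is at most $1/2$. Hence $\cE=O(LT^4)\opt$, and~\eqref{eq:WE} completes the proof.
\end{proof}

\section{Superpolynomial Lower Bound}\label{sec:lower}

In this section all points have weight $1$. The notation of \S\ref{sec:upper} is no longer in use.

\subsection{Prelude: Valid Trees}

\begin{definition}
A \emph{tree} of depth $n$ assigns a point $x_v$ to every node $v$ of the complete binary tree of depth $n$, such that the children of an inner node $v$ are at $x_v+d_v$ and $x_v-d_v$. We call $d_v$ the \emph{step} at $v$. For a node $u$ other than the root, $\sigma(u)$ is the length of the step at its parent. The tree is \emph{valid} if all steps are non-zero and
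\[
\|x_u-x_{u'}\|>2\sigma(u)
\]
for all distinct nodes $u,u'$ of the same depth that are not siblings.
\end{definition}

In a valid tree, $\|x_u-x_{u'}\|\ge2\sigma(u)$ holds for all distinct nodes of the same depth. The point $x_v$ is the centroid of the leaves below $v$, so a uniformly random path from the root is a martingale.

\begin{lemma}\label{lem:follow}
If $P$ is the set of leaves of a valid tree, then every cluster formed by Ward's method is the set of leaves below some node.
\end{lemma}
\begin{proof}
Call a pair $A,B$ in a clustering \emph{isolated} if $D(A,B)<\min\{D(A,C),D(B,C)\}$ for all other clusters $C$. By~\eqref{eq:red}, the pair stays isolated when two other clusters that form a greedy or an isolated pair are merged. So every greedy run merges $A$ with $B$ before it merges either of them with anything else.

Move this merge to the beginning of the run. The merges that it overtakes cost at most $D(A,B)$. They remain greedy, because~\eqref{eq:red} gives $D(A\cup B,C)>D(A,B)$ for all other clusters $C$ present at their time. Hence the run forms $A\cup B$ and otherwise the same clusters as some greedy run that starts with $A$ and $B$ already merged.

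In the clustering given by the nodes of depth $i$, all clusters have the same weight. By validity and~\eqref{eq:D}, all sibling pairs are isolated. Merging them one after another leads to the clustering of depth $i-1$, and the lemma follows by induction.
\end{proof}

The next lemma provides the gadget that puts more than half of the variance into one direction. Let $t_0=10^4$.

\begin{lemma}[Gadget]\label{lem:gadget}
There is a valid tree of depth $t_0$, rooted at the origin, and a unit vector $e$ such that every step $d_v$ has length $1$ and satisfies $\langle d_v,e\rangle=\sqrt{0.51}$. Every leaf has distance at least $1$ from the line $\RR e$.
\end{lemma}
\begin{proof}
Take orthonormal vectors $e$, $f_i$, $f_i'$, $f_i''$ (for $1\le i\le t_0+2$), and $\pi_v$ (for all nodes $v$). A node $v$ of depth $i-1$ gets the step $d_v=\sqrt{0.51}\,e+\phi_i+\sqrt{0.06}\,\pi_v$, where
\[
\phi_i=\sqrt{0.31}\,f_i+\sqrt{0.03}\,(f_i'-f_{i+1}')+\sqrt{0.03}\,(f_i''-f_{i+2}'').
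\]
Then $\|\phi_i\|^2=0.43$ and $\|d_v\|=1$. For $l\ne i$, the inner product $\langle\phi_i,\phi_l\rangle$ is $-0.03$ if $|i-l|\le2$, and $0$ otherwise. The $\pi$-components give every leaf squared distance at least $0.06t_0$ from $\RR e$.

View nodes as sequences of signs. Let $u,u'$ have depth $i+j$ and differ first in position $i$. They are not siblings if and only if $j\ge1$. With $\epsilon_l=(u_l-u_l')/2\in\{0,\pm1\}$ we have
\[
\tfrac14\|x_u-x_{u'}\|^2=0.51\Big(\sum_l\epsilon_l\Big)^2+\Big\|\sum_l\epsilon_l\phi_l\Big\|^2+0.06+0.03j.
\]
We must show that this exceeds $1$ for $j\ge1$.
\begin{itemize}
\item If exactly one $\epsilon_l$ is non-zero, the value is at least $0.94+0.09$.
\item If exactly two are non-zero and they have the same sign, the first term is $2.04$.
\item If exactly two are non-zero, with opposite signs and at most two positions apart, the value is at least $0.92+0.09$.
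\item If exactly two are non-zero, with opposite signs and further apart, then $j\ge3$ and the value is at least $0.86+0.15$.
\item If at least three are non-zero, the $f$-components show that the value is at least $0.93+0.09$.\qedhere
\end{itemize}
\end{proof}

\subsection{Prelude: Joining Trees}

Attaching valid trees to the leaves of a valid tree may cause collisions. We prevent them by inserting a few levels, called a \emph{ramp}.

\begin{lemma}[Ramp]\label{lem:ramp}
Let $\cT$ be a valid tree of depth $n\ge1$ and let $q\ge6$. For each leaf $v$, let $\cS_v$ be a valid tree of depth $t$ rooted at the origin. Let $\rho_v\le1.1^{q-5}\sigma(v)$ be larger than all step lengths of $\cS_v$. Let $E_1,\dots,E_q$ be subspaces of dimension $C_0(n+q)$ that are orthogonal to each other and to all points of these trees.

Then $\cT$ can be extended by $q$ levels, the $j$-th of which has its steps in $E_j$, such that attaching a translate of $\cS_v$ to every new leaf below $v$ gives a valid tree. On each path below $v$, the $q$ new steps have total length at most $16\rho_v$ and total squared length at most $11\rho_v^2$.
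\end{lemma}
\begin{proof}
In $E_j$ choose one unit vector for each node of depth $n+j-1$, with pairwise inner products at most $1/2$ in absolute value. For a node below or equal to $v$, the step is its vector scaled to length $\rho_v\cdot1.1^{-\max\{0,\,q-5-j\}}$. The bounds on the total lengths follow by summing geometric series.

Every new step satisfies $\|d_u\|\le1.1\sigma(u)$. For distinct nodes $u,u'$ on the same level, $\|{\pm d_u}\pm d_{u'}\|^2\ge\frac34\|d_u\|^2$. By induction over the levels, a child of $u$ and a child of $u'$ have squared distance at least
\[
4\sigma(u)^2+\tfrac34\|d_u\|^2\ge\big(\tfrac4{1.21}+\tfrac34\big)\|d_u\|^2>4\|d_u\|^2.
\]
So the extension of $\cT$ is valid.

Now take two nodes of equal depth in different attached copies, the first of them below $v$. We show that their distance is at least $2\rho_v$, which proves validity. Their difference has the same projection onto $E=E_1\oplus\dots\oplus E_q$ as the difference of the roots of the two copies. If both roots are below $v$, their difference lies in $E$ and has length at least $2\rho_v$, because the last new step has length $\rho_v$. Otherwise each of the last six levels contributes at least $\frac34\rho_v^2$ to the squared length of the projection, for a total of at least $4.5\rho_v^2$.
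\end{proof}

We now join $T$ gadgets in a balanced way. Then only $T/2^j$ ramps on a path need about $2^j$ dimensions. Let $C_1$ be a sufficiently large integer constant. Let $\cM,H_0,H_1,\dots$ be mutually orthogonal spaces with $\dim H_j=C_12^j$.

\begin{lemma}[Blocks]\label{lem:block}
Let $T=2^b$. There are valid trees of depth $(t_0+13)T-13$, rooted at the origin, of the two kinds described below. All their steps are shorter than $2$, and those on the last level have length $1$. Every leaf has the form $m+y_0+\dots+y_b$ with $m\in\cM$, $y_j\in H_j$, and
\[
\|y_0\|^2\le t_0^2T,\qquad\|y_j\|^2\le44T/2^j\quad(1\le j\le b).
\]
\begin{description}
\item[Guided block.] Let any tree of depth $T$ in $\cM$ be given, valid or not, that is rooted at the origin and has steps of length at most $1$. For a random leaf of the block, $m$ is distributed like a random leaf of the given tree.
\item[Radial block.] Let a unit vector $e\in\cM$ be given. For a random leaf of the block, $m$ is $\sqrt{0.51}\,e$ times a sum of $t_0T$ independent uniform signs. Moreover, $\|y_0\|^2\ge T$ for every leaf, and $\EE\|y_0+\dots+y_b\|^2\le0.49t_0T+44(T-1)$.
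\end{description}
\end{lemma}
\begin{proof}
We prove two stronger claims by induction on $b$. First, all steps have length at most $\bar\rho_b=2-1/(b+2)$. Second, for any prescribed vectors $a_j\in H_j$, the block can be chosen so that the bounds for individual leaves hold with $\|a_j+y_j\|^2-\|a_j\|^2$ in place of $\|y_j\|^2$.

Let $b=0$. For a radial block, embed the gadget with its direction at $e$ and the orthogonal complement of that direction in $H_0\cap a_0^\perp$. For a guided block, embed the whole gadget in $H_0\cap a_0^\perp$ and add the only step of the given tree to its first step. This does not decrease any distance between nodes of equal depth. It changes $\sigma$ only for the two nodes of depth $1$, which are siblings. So the tree is valid, and its steps have length at most $\sqrt2\le\bar\rho_0$.

Let $b\ge1$. Let $\cT$ be a block of size $T/2$ for the vectors $a_j$. For a leaf $v$ of $\cT$ with components $y_j(v)$, let $\cS_v$ be a block of size $T/2$ for the vectors $a_j+y_j(v)$. In the guided case, $\cT$ follows the first $T/2$ levels of the given tree, and $\cS_v$ follows the subtree reached by $v$. Join these trees by Lemma~\ref{lem:ramp} with $q=13$ and $\rho_v=\bar\rho_b<2<1.1^8$. The trees do not use $H_b$, and for large $C_1$ the spaces $E_1,\dots,E_{13}$ fit into $H_b\cap a_b^\perp$. The ramp gives $\|a_b+y_b\|^2-\|a_b\|^2\le44$. For $j<b$, the bounds of the two halves add up.

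Finally, a path passes through $T$ gadgets and $T-1$ ramps. The bound on the expectation follows from the orthogonality of martingale increments.
\end{proof}

\subsection{The Construction}

We will fix positive constants $h,\gamma,\Lambda,K,\delta,\eta$ in this order, with $\eta\le1$, and we put $\beta=1/100$. The integer $L$ is sufficiently large in terms of all of them.

\paragraph*{The space.}
The ambient space is an orthogonal sum of $M$ copies of $\RR^L$, called \emph{groups}. One group is the \emph{head}, and the others form the \emph{tail}. Let $\|x\|_*\ge\|x\|$ be the sum of the Euclidean norms of the components of $x$ in the groups.

In each tail group, take a $\frac12$-net of the unit sphere and scale it by $2$. These points and the origin are the \emph{atoms}. There are at most $M5^L$ of them. The convex hull of such a scaled net contains the unit ball of its group, since every unit vector has inner product at least $1/2$ with some net point. Hence every tail vector $x$ with $\|x\|_*\le1$ is a convex combination of the origin and atoms from groups in which $x$ is non-zero.

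\paragraph*{The epochs.}
Let $T$ run through the powers of two in $[2^{\eta\sqrt L/2},2^{\eta\sqrt L}]$ in increasing order, and let $T_0$ be the first value. Each value is used for $\lfloor\eta^2L\rfloor$ consecutive \emph{epochs}. The number of epochs is $G=\Theta(L^{3/2})$.

The initial tree has depth $T_0$ and is rooted at the origin. All steps on its $i$-th level equal $(1+1/i)e_i$, where the $e_i$ are distinct coordinate vectors in the tail. The lengths are strictly decreasing, so this tree is valid.

In an epoch with value $T$, we choose for every current leaf $v$ a block of size $T$ and scale it by a factor $\tau=\tau_v$. We attach these blocks by Lemma~\ref{lem:ramp} with $q=T$ and $\rho_v=2\tau_v$. The hypothesis on $\rho_v$ is checked in \S\ref{sec:analysis}. The spaces are placed as follows.
\begin{itemize}
\item The space $\cM$ of the block lies in the head and the tail groups used earlier. It is either a line or contained in the tail.
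\item The spaces $H_j$ with $C_12^{j+1}\le L$ have total dimension less than $L$. They are placed in the head, orthogonally to $\cM$. This placement may depend on $v$.
\item Each other $H_j$ with $j\le\log_2T$, and each $E_j$ of the new ramp, is placed in as few previously unused tail groups as possible. This placement is the same for all $v$.
\end{itemize}
An epoch adds at most $(t_0+14)T$ levels. So the depth after an epoch with value $T$ is $O(\eta^2LT)$, with an absolute constant. An epoch uses $O(T^2)$ new groups, and thus $M=2^{O(\sqrt L)}$ groups suffice.

The displacement from $v$ to a new leaf consists of the part in $\cM$ and the remainder $y$, which we call the \emph{noise}.

\begin{lemma}\label{lem:noise}
There is an absolute constant $C_2\ge1$ such that the noise always satisfies $\|y\|\le C_2\tau\sqrt T$ and $\|y_{\mathrm{tail}}\|_*\le C_2\eta\tau\sqrt T$.
\end{lemma}
\begin{proof}
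The first bound follows from Lemmas~\ref{lem:ramp} and~\ref{lem:block}. For the second, note that a vector supported on $l$ groups has $\|\cdot\|_*\le\sqrt l\,\|\cdot\|$. A space $H_j$ in the tail occupies at most $2C_12^j/L$ groups, so it contributes $O(\tau\sqrt{T/L})$. There are at most $\log_2T\le\eta\sqrt L$ such spaces. Each $E_j$ occupies $O(\eta^2T)$ groups, and the steps of the ramp have total length at most $32\tau$. They contribute $O(\eta\tau\sqrt T)$.
\end{proof}

\paragraph*{The states.}
Let $R=C_2\sqrt\Lambda+6$, and let $Q$ be a $\delta$-net of the ball of radius $R$ in the head, with $|Q|\le(3R/\delta)^L$. Between epochs, every leaf $x$ has a \emph{scale} $s$, which is a power of two. It also has one of two states and a \emph{potential} $F$.
\begin{itemize}
\item A \emph{free} leaf satisfies $\|x\|_*\le s$. Its center is the origin, and $F=s^2$.
\item A \emph{captured} leaf has an \emph{age} $g\ge0$ and a center $c=s(\omega+p)$, where $p\in Q$ and $\omega$ is an atom supported on groups used so far. The vector $z=x-c$ satisfies
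\[
0<\|z\|\le s\qquad\text{and}\qquad\|z\|_*\le(2+2C_2g)\|z\|.
\]
The potential is $F=K(1+\gamma)^gs^{2-\beta}\|z\|^\beta$, where $K\ge1$.
\end{itemize}
In both states, $F$ is at least the squared distance from the leaf to its center. The leaves of the initial tree are free and have scale $2T_0$.

\paragraph*{An epoch for a captured leaf.}
We use the radial block with $\cM=\RR z$, $e=z/\|z\|$, and $\tau=h\|z\|/\sqrt{t_0T}$. A random new leaf is $x'=c+z'$, where
\[
z'=(1+\xi)z+y,\qquad y\perp z,
\]
and $\xi$ is $\sqrt{0.51}\,h/\sqrt{t_0T}$ times a sum of $t_0T$ independent signs. Since $\|y\|\ge\tau\sqrt T$, we have $z'\neq0$, and Lemma~\ref{lem:noise} gives $\|y\|_*\le2C_2\|y\|$. By orthogonality, $\|z'\|\ge\max\{|1+\xi|\,\|z\|,\|y\|\}$. Therefore
\[
\|z'\|_*\le(2+2C_2(g+1))\|z'\|.
\]
If $\|z'\|\le s$, the new leaf stays captured, with the same center and scale and with age $g+1$. Otherwise it becomes free. Its scale $s'$ is then the least power of two with $s'\ge(R+4+2C_2(g+1))\|z'\|$. As $\|c\|_*\le(R+2)s$, this ensures $\|x'\|_*\le s'$.

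\paragraph*{An epoch for a free leaf.}
We use a guided block with $\tau=s\sqrt{\Lambda/T}$, which moves the tail of $x$ towards a scaled atom. Write $x_{\mathrm{tail}}/s$ as a convex combination of atoms supported on earlier groups. Round the coefficients to multiples of $2^{-J}$. For a suitable $J=O(L)$, this gives an average $\tilde x$ of $2^J$ such atoms with $\|x_{\mathrm{tail}}/s-\tilde x\|_*\le\delta$. These atoms are the leaves of a tree of depth $J$ with root $\tilde x$.

The steps of this tree may be too long, so we slow it down. We replace a step $\pm d$ by a simple random walk with steps $\pm d/l$, where $l=\max\{1,\lceil\|d\|\sqrt{T/\Lambda}\rceil\}$, and run this walk until it reaches $\pm d$. Once an atom is reached, all further steps are zero. The first $T$ steps of this process form a tree whose steps have length at most $\sqrt{\Lambda/T}$. Translated to the origin and scaled by $s/\tau$, it is the guide of the block.

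\begin{lemma}\label{lem:walk}
The process stays in the convex hull of the atoms. It fails to finish within $T$ steps with probability at most $2^{-\lfloor\Lambda/50\rfloor}$.
\end{lemma}
\begin{proof}
The first claim is clear. From any position, the walk that replaces $\pm d$ needs at most $l^2\le2+2\|d\|^2T/\Lambda$ steps in expectation. Atoms have norm at most $2$. So every $d$ has $\|d\|^2\le4$, and the expected sum of the $\|d\|^2$ on a random path below any node is at most $4$. Hence the expected remaining time from any state is at most $2J+2+16T/\Lambda$, which is at most $20T/\Lambda$ for large $L$. By Markov's inequality, each period of $\lceil40T/\Lambda\rceil\le50T/\Lambda$ steps finishes the process with probability at least $1/2$.
\end{proof}

We will choose $\delta\le1/8$ and $\eta=\delta/(C_2\sqrt\Lambda)$. By Lemma~\ref{lem:noise}, every new leaf $x'$ then has
\[
\|x'_{\mathrm{head}}\|\le(1+C_2\sqrt\Lambda)s\qquad\text{and}\qquad\|y_{\mathrm{tail}}\|_*\le\delta s.
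\]
Suppose that the process finishes at the atom $\omega$. Then $\|x'_{\mathrm{tail}}-s\omega\|_*\le2\delta s$. Choose $p\in Q$ at distance between $4\delta$ and $6\delta$ from $x'_{\mathrm{head}}/s$. Such a point exists: shift $x'_{\mathrm{head}}/s$ by $5\delta$ in any direction and take a closest net point. The vector $z=x'-s(\omega+p)$ satisfies
\[
4\delta s\le\|z\|\le\|z\|_*\le8\delta s.
\]
So we can declare $x'$ captured, with center $s(\omega+p)$, scale $s$, and age $0$.

If the process does not finish, we still have $\|x'\|_*\le Rs$. In this case $x'$ stays free, and its scale is the least power of two that is at least $Rs$.

\subsection{The Analysis}\label{sec:analysis}

\begin{lemma}\label{lem:potential}
The constants can be chosen so that, for every leaf with potential $F$, the potential $F'$ of a random descendant after the next epoch satisfies $\EE F'\le(1-\gamma)F$.
\end{lemma}
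\begin{proof}
\emph{Captured leaves.} Write $\|z'\|^2=(1+U)\|z\|^2$ with $U=2\xi+\xi^2+\|y\|^2/\|z\|^2\ge-1$. We have $\EE\xi=0$, $\EE\xi^2=0.51h^2$, and $\EE|\xi|^j=O(h^j)$ for $j\le6$. Moreover $\|y\|\le C_2h\|z\|$, and Lemmas~\ref{lem:ramp} and~\ref{lem:block} give
\[
\EE\|y\|^2\le(0.49t_0+44)T\tau^2\le0.495h^2\|z\|^2.
\]
For $h\le1/2$ it follows, with absolute constants, that
\[
\EE U\le1.005h^2,\qquad\EE U^2\ge2.04h^2-O(h^3),\qquad\EE|U|^3=O(h^3).
\]
Let $\alpha=\beta/2=1/200$. The fourth derivative of $(1+U)^\alpha$ is negative, so for all $U\ge-1$,
\[
(1+U)^\alpha\le1+\alpha U-\tfrac12\alpha(1-\alpha)U^2+|U|^3.
\]
Hence
\[
\EE(1+U)^\alpha\le1+\alpha(1.005-0.995\cdot1.02)h^2+O(h^3)=1-0.0099\,\alpha h^2+O(h^3).
\]
We fix $h$ and then $\gamma\in(0,1/3)$ so small that $\EE\|z'\|^\beta\le(1-3\gamma)\|z\|^\beta$.

Next, fix $\Lambda$ so large that $4R^2\cdot2^{-\lfloor\Lambda/50\rfloor}\le1/4$. If the new leaf becomes free, its potential is at most $K'(1+\gamma)^g\|z'\|^2$, where $K'$ depends only on $\gamma$ and $R$. So in both cases
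\[
F'\le K(1+\gamma)^{g+1}s^{2-\beta}\|z'\|^\beta+K'(1+\gamma)^g\|z'\|^2.
\]
We have $\EE\|z'\|^2\le2\|z\|^2\le2s^{2-\beta}\|z\|^\beta$. With $K=\max\{1,2K'/\gamma\}$ we obtain
\[
\EE F'\le\big((1+\gamma)(1-3\gamma)+\gamma\big)F\le(1-\gamma)F.
\]

\emph{Free leaves.} Fix $\delta\le1/8$ so small that $K(8\delta)^\beta\le1/4$. This also determines $\eta$. By Lemma~\ref{lem:walk},
\[
\EE F'\le K(8\delta)^\beta s^2+2^{-\lfloor\Lambda/50\rfloor}(2Rs)^2\le s^2/2\le(1-\gamma)F.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The constants are now fixed, and the $O$-notation may depend on them.

\emph{The tree is valid.} It remains to check that $2\tau_v\le1.1^{T-5}\sigma(v)$ in each epoch. In the first epoch, $\sigma(v)\ge1$ and $\tau_v=O(\sqrt{T_0})$. In later epochs, $\sigma(v)$ is the factor $\tau$ used on the same path in the previous epoch. A captured leaf always has $\|z'\|=O(\sqrt T)\|z\|$, and its age is at most $G$. The definitions therefore show that both $\tau$ and the scale grow by a factor of at most $O(G\sqrt T)$ from one epoch to the next. Since $G=O(L^{3/2})$ and $T\ge2^{\eta\sqrt L/2}$, this factor is at most $T$ for large $L$. Finally, $2T\le1.1^{T-5}$. So Lemma~\ref{lem:ramp} applies in every epoch. Let $P$ be the set of leaves of the final tree.

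\emph{The optimum is cheap.} Scales never decrease, and they grow by a factor of at most $2^{\sqrt L}$ per epoch. So only $O(G\sqrt L)=O(L^2)$ different scales occur. The number of centers is at most
\[
1+O(L^2)\cdot M5^L\cdot(3R/\delta)^L\le e^{C_3L}
\]
for a constant $C_3$. Given a large $k$, we choose $L=\lfloor(\ln k)/C_3\rfloor$. Then there are at most $k$ centers, and the dimension is $ML=\exp(O(\sqrt{\ln k}))$. By Lemma~\ref{lem:potential},
\[
\opt_k(P)\le|P|\cdot(2T_0)^2(1-\gamma)^G=|P|\cdot\exp(-\Omega(L^{3/2})).
\]

\emph{Ward's clustering is expensive.} Let $N\le2^{T_0-1}$, and consider the $2^{T_0-1}$ nodes of depth $T_0-1$. By Lemma~\ref{lem:follow}, the set of leaves below such a node is either contained in one cluster of Ward's $N$-clustering, or it is a union of at least two clusters. The second case occurs for at most $N/2$ nodes, that is, for at most half of them. The step at each of the nodes has length at least $1$, so the set of its leaves has cost at least its cardinality. The cost of a cluster is at least the total cost of any family of disjoint subsets. Hence $\Ward_N(P)\ge|P|/2$.

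Since $L=\Theta(\ln k)$ and $T_0\ge2^{\eta\sqrt L/2}$, the theorem follows for a sufficiently small $c>0$.
\end{proof}

\section{Conclusions}

The worst-case approximation ratio of Ward's method for $k$ clusters is $\exp(\Theta(\log^{3/2}k))$. The number of points and the dimension cannot make it worse than this, but no polynomial in $k$ bounds it, even if the method may use polynomially many more clusters than the optimum.

Our results are asymptotic, and we have not tried to optimize the constants. The hard instances have $\exp(\exp(\Theta(\sqrt{\log k})))$ points, and their dimension grows with $k$. In particular, they do not address the question of~\cite{GRS19} about constant dimension. It would be interesting to know the ratio for small values of $k$, and whether a simple change of the merge rule gives a much better guarantee.

\end{document}
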